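\documentclass[a4paper,centertags,oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ddbar}{\overline\partial}
\newcommand{\pr}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Dom}{Dom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
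\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}
\title[Semi-classical asymptotics of Bergman kernels]
{Semi-classical asymptotics of Bergman kernels on domains with arbitrary smooth boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a relatively compact smooth domain in a Stein or projective manifold
carrying a positive line bundle $L$. We assume no symmetry and no condition on
the Levi form. We determine the boundary scaling limit, as $k\to\infty$, of the full
Bergman kernel of $M$ with values in $L^k$, at almost every point of a dense open
subset of $\partial M$. For almost every level set of a defining function, and for
every $\R$-symmetric domain, we determine it at almost every boundary point.
The limit is an integral over the frequencies below a threshold. This threshold
is not a local quantity: it is the normal derivative of an extremal function on
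the envelope of holomorphy of $M$. As an application, we show that a domain with
connected boundary in a Stein surface has a semi-classical spectral gap if and only
if it is pseudoconvex. We also replace the holomorphic Morse inequality for sections
on pseudoconcave domains by an equality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

Consider a complex manifold $M'$ of dimension $n\geq2$, a domain $M\Subset M'$
with smooth boundary $X$, and a positive line bundle $(L,h^L)\to M'$.
We write $H^0_{(2)}(M,L^k)$ for the space of all square integrable holomorphic
sections of $L^k$ over $M$, and
\[\Pi_k:L^2(M,L^k)\to H^0_{(2)}(M,L^k)\]
for the Bergman projection. For fixed $k$ and strictly pseudoconvex $M$, the
kernel of $\Pi_k$ is described near $X$ by the theorems of H\"ormander~\cite{Hor65},
Fefferman~\cite{Fer74} and Boutet de Monvel--Sj\"ostrand~\cite{BS76}.
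On compact manifolds without boundary its behavior as $k\to\infty$ is equally well
understood, see~\cite{Ti90,MM07}. Both theories rest on $L^2$ estimates for $\ddbar$,
which are not available on a general domain. Hsiao, Li and Marinescu raised
the following problem~\cite[Question 1.1]{HLM}.

\begin{question}\label{q:main}
How does the Bergman kernel of $M$, or a partial Bergman kernel, behave near $X$
as $k\to\infty$, when $M$ is an arbitrary smooth domain?
\end{question}

They single out as the main obstacle that it is unknown whether the
$\ddbar$-Neumann Laplacian has a spectral gap. Assuming a holomorphic
$\R$-action which is CR-transversal to $X$, and a curvature condition, they obtain a
complete expansion for the part of the kernel belonging to a suitable band of
Fourier modes.

The closest earlier work on the full kernel is due to Berman. In~\cite{Be05} he
introduced the scaling and the model spaces used below, and proved local upper bounds
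and holomorphic Morse inequalities. See~\cite{HMZ} for a recent approach through the
heat kernel. In~\cite{Be10} he treated global sections restricted to a strictly
pseudoconcave domain in a projective manifold. He showed that the local upper bound is attained,
almost everywhere along a subsequence, under a compatibility condition between the
curvature of $L$ and the Levi form. He also showed that this can fail without the
condition, and left general smooth domains as an open problem.

In this paper we find the leading term of the full kernel with no assumption of
symmetry, convexity or compatibility. We also show that the spectral gap is
generically absent on non-pseudoconvex domains. Except in Theorem~\ref{t:gap}\,(b),
we work in the following setting.

\begin{assumption}\label{a:main}
The manifold $M'$ is Stein or projective, and $(L,h^L)$ is positive on $M'$.
\end{assumption}

We fix a Hermitian metric on $M'$ and a defining function $\rho\in\cC^\infty(M')$,
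so that $M=\{\rho<0\}$, $X=\{\rho=0\}$ and $|d\rho|=1$ on $X$. The weight $\phi$ of
a local holomorphic frame $s$ of $L$ is given by $|s|^2_{h^L}=e^{-2\phi}$.
At each $x\in X$ we choose \emph{adapted} holomorphic coordinates
$(z,w)\in\C^{n-1}\times\C$ and an adapted frame. By this we mean that the coordinates
are centered at $x$, the metric is Euclidean at $x$, and
\begin{equation}\label{e:adapted}
\begin{split}
\rho&=\re w+\cL_x(z)+O(|z||w|+|w|^2+|z|^3),\\
2\phi&=R_x(z)+O(|z||w|+|w|^2+|z|^3).
\end{split}
\end{equation}
The Hermitian forms $\cL_x$ and $R_x$ are the Levi form and the
restriction of the curvature $R^L=2\pr\ddbar\phi$ to $T^{1,0}_xX$. Put
\[Q_{x,t}:=R_x+2t\cL_x,\qquad
\tau_0(x):=\sup\{t>0:\ Q_{x,t}>0\}\in(0,\infty].\]
Let $\Pi_{k,s}$ be the kernel of $\Pi_k$ written in the frame $s^k$. It is
holomorphic in the first variable and antiholomorphic in the second. The
\emph{rescaled Bergman kernel} at $x$ is
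\[K_{x,k}(z,w;z',w'):=k^{-(n+1)}\,\Pi_{k,s}
\Big(\frac{z}{\sqrt k},\frac wk;\frac{z'}{\sqrt k},\frac{w'}k\Big).\]
Under this scaling $M$ tends to the model domain $D_x:=\{\re w+\cL_x(z)<0\}$.
For $0<\tau\leq\tau_0(x)$ we set
\begin{equation}\label{e:model}
K^\tau_x(z,w;z',w'):=\frac1{\pi^n}\int_0^\tau t\,\det Q_{x,t}\;
e^{t(w+\ol{w'})+Q_{x,t}(z,z')}\,dt,
\end{equation}
where $Q_{x,t}(z,z')$ is the sesquilinear form of $Q_{x,t}$.

Local considerations suggest the value $\tau=\tau_0(x)$. The correct value is global.
Let $\wh M$ be the pseudoconvex hull of $M$ over $M'$ (see Section~\ref{s:hull}).
If $M'$ is Stein, this is the envelope of holomorphy. We split the boundary as
\[X=X_e\sqcup\Sigma,\]
where $X_e$ is the open set of boundary points of $M$ which are interior to $\wh M$.
It contains every point where the Levi form has a negative eigenvalue.
A function $v$ is called $\phi$-psh if $\phi+v$ is plurisubharmonic for every local
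weight $\phi$. The \emph{extremal function} of $M$ is
\begin{equation}\label{e:u}
u:=\sup\{v:\ v\text{ is $\phi$-psh on }\wh M,\ v\leq0\text{ on }M\}.
\end{equation}
It vanishes on $M$ and has an outer normal derivative at almost every point of
$X_e$, in the sense of Proposition~\ref{p:blowup}. We define
\[\tau(x):=\begin{cases}\text{the outer normal derivative of $u$ at $x$},&x\in X_e,\\
+\infty,&x\in\Sigma.\end{cases}\]
We will see that $\tau$ is locally bounded on $X_e$ and that
$\varepsilon_0\leq\tau\leq\tau_0$ for a constant $\varepsilon_0>0$.
Our main result is the following.

\begin{theorem}\label{t:main}
Let $M'$ and $L$ satisfy Assumption~\ref{a:main}, and let $M\Subset M'$ be any
domain with smooth boundary. For almost every $x\in X_e$, and for every $x$ in the
interior of $\Sigma$ relative to $X$, we have
\begin{equation}\label{e:main}
\lim_{k\to\infty}K_{x,k}=K_x^{\tau(x)}
\end{equation}
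locally uniformly on $D_x\times D_x$. For almost every $x\in X_e$ the convergence is
locally uniform on $\C^n\times\C^n$. In particular,
\begin{equation}\label{e:diag}
\lim_{k\to\infty}\frac{\Pi_k(x,x)}{k^{n+1}}
=\frac1{\pi^n}\int_0^{\tau(x)}t\,\det(R_x+2t\cL_x)\,dt
\quad\text{for almost every }x\in X_e.
\end{equation}
\end{theorem}

Apart from a null set, Theorem~\ref{t:main} leaves out only the boundary of $\Sigma$
in $X$. This is a closed nowhere dense set of Levi pseudoconvex points, and it is empty if
$M$ is pseudoconvex or pseudoconcave. It could have positive measure, but
the next result deals with it for almost all domains.

\begin{theorem}\label{t:ae}
Under Assumption~\ref{a:main}, \eqref{e:main} holds at almost every point of the
whole boundary for the following domains.

(a) The domains $M_c=\{\rho<c\}$, for almost every $c$ near $0$, where $\rho$ is any
defining function of any smooth domain $M\Subset M'$.

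(b) Every smooth domain $M\Subset M'$ for which the real part of some holomorphic
vector field on $M'$ points strictly out of $M$ along $X$.
\end{theorem}

Case (b) covers the $\R$-symmetric domains of~\cite{HLM} in such manifolds $M'$, with no
curvature condition on the boundary.

\begin{remark}\label{r:scope}
(i) We obtain the leading term and not a complete expansion. We do not know
whether exceptional values of $c$ occur in Theorem~\ref{t:ae}\,(a).

(ii) Some hypothesis on $M'$ is necessary. Falla Luza and Loray~\cite{FL}
constructed rational curves $C$ of positive self-intersection in surfaces, near which
all meromorphic functions are constant. The bundle $\mathcal O(C)$ is positive on a small
neighborhood of $C$, but each of its powers has only a one-dimensional space of sections there.
\end{remark}

The proof does not solve $\ddbar$ on $M$. It solves $\ddbar$ on $\wh M$, with the weight
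$\phi+u$. A local section of frequency $t$ grows like $e^{kt\rho}$ outside $M$, so
this weight controls it when $t<\tau(x)$. We do not know that $u$ is continuous.
In place of regularity we use that $u$ has a unique non-isotropic blow-up at almost every
point of $X_e$. The general scheme, scaling combined with $L^2$ estimates, goes back
to~\cite{Hor65}, and on the interior of $\Sigma$ it needs no new idea.

\subsection{Applications}

The spectral gap of the $\ddbar$-Neumann Laplacian on sections of $L^k$ is
\[\lambda_k:=\inf\big\{\norm{\ddbar f}^2:\ f\in\Dom\ddbar,\
f\perp H^0_{(2)}(M,L^k),\ \norm f=1\big\},\]
where the norms are taken over $M$. We say that there are \emph{exponentially small
spectral values} if $\lambda_k\leq e^{-ck}$ for some $c>0$ and all large $k$.

\begin{theorem}\label{t:gap}
Let $M\Subset M'$ be a smooth domain and let $L\to M'$ be positive.

(a) Suppose that $M'$ is a Stein surface and $X$ is connected. If $M$ is pseudoconvex,
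then $\lambda_k\geq ck$ for some $c>0$ and all large $k$. Otherwise there are
exponentially small spectral values, for every positive metric $h^L$.

(b) Let $M'$ be any complex manifold of dimension $n\geq2$, and suppose that $M$ is not
Levi pseudoconvex. Then there are exponentially small spectral values for all $h^L$ in
a dense open set of positive metrics, in the $\cC^\infty$ topology on $\ol M$.
\end{theorem}

The pseudoconvex half of (a) is H\"ormander's theorem. The other half shows that the gap asked
for in~\cite{HLM} can fail even in the presence of an $\R$-action. On compact manifolds
without boundary, very small eigenvalues occur only when positivity is given
up, see~\cite{Be11} and~\cite[Section 10.1]{HM14}.

\begin{corollary}\label{c:dim}
Let $M'$ be projective and $L\to M'$ positive. Suppose that the Levi form of $M$ has
a negative eigenvalue at every point of $X$. Then
\begin{equation}\label{e:dim}
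\dim H^0_{(2)}(M,L^k)=\frac{k^n}{\pi^n}\Big(\int_M\det R^L\,dv
+\frac12\int_X\int_0^{\tau(x)}\det Q_{x,t}\,dt\,dv_X(x)\Big)+o(k^n).
\end{equation}
For a dense open set of positive metrics, the coefficient of $k^n$ is strictly smaller
than the one obtained by replacing $\tau$ with $\tau_0$.
\end{corollary}

With $\tau_0$ in place of $\tau$, the right side of \eqref{e:dim} is the upper bound
given by the Morse inequalities of~\cite{Be05,HMZ}.

\section{Set up}\label{sec2}

\subsection{Some standard notations}

We denote by $\omega$ the form of the Hermitian metric, and by $dv$ and $dv_X$ the
volume forms on $M'$ and $X$. Determinants are taken in coordinates in which the metric is
Euclidean at the given point. Lebesgue measure is $dm$, and $a_+=\max(a,0)$.
Constants $c,C>0$ do not depend on $k$ and may change from line to line.

Fix $x\in X$ and adapted coordinates, and write $\zeta=(z,w)$. We often drop the index $x$.
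For a function $f$ defined near $x$ put $f^{(k)}(z,w):=f(z/\sqrt k,w/k)$. By \eqref{e:adapted},
\begin{equation}\label{e:scale}
k\rho^{(k)}\to\rho_0:=\re w+\cL(z),\qquad 2k\phi^{(k)}\to R(z)
\end{equation}
in $\cC^\infty_{\rm loc}(\C^n)$, and $k^{n+1}dv\to dm$ in the scaled coordinates.
The \emph{rescaling} of a section $fs^k$ is the function $k^{-(n+1)/2}f^{(k)}$.
The extremal property of the Bergman kernel reads
\begin{equation}\label{e:extremal}
K_{x,k}(\zeta,\zeta)=\sup|F(\zeta)|^2,
\end{equation}
where $F$ runs over the rescalings of the unit vectors of $H^0_{(2)}(M,L^k)$.

\begin{lemma}\label{l:submean}
If $y\in M$ and $d:=-\rho(y)\geq1/k$, then $\Pi_k(y,y)\leq C(k^n+k^{n-1}d^{-2})$.
\end{lemma}

\begin{proof}
Take coordinates centered at $y$ with $\pr\rho(y)$ a multiple of $dw$, and a frame
with $\phi=O(|\zeta|^2)$. For a small uniform $c>0$, the polydisc
$|z_j|<ck^{-1/2}$, $|w|<c\min(d,k^{-1/2})$ lies in $M$, and $k\phi$ is bounded on it.
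The claim follows from the submean inequality on this polydisc.
\end{proof}

\subsection{The pseudoconvex hull}\label{s:hull}

A domain over $M'$ is a connected complex manifold $Y$ with a local biholomorphism
$p:Y\to M'$. We use the same symbols for $L,\phi,\rho,\omega$ and for their pull-backs.
The domain is \emph{locally Stein} if each point of $M'$ has a neighborhood with Stein
preimage. By the theorems of Oka and Docquier--Grauert~\cite{DG}, this is equivalent to
the continuity principle for Hartogs figures, and it implies that the preimage of every Stein
open set is Stein.

The intersection, in the sense of Riemann domains~\cite{JP}, of all locally Stein domains over
$M'$ containing $M$ is locally Stein. This is the hull $\wh M$. It maps to every
locally Stein domain containing $M$. If $M'$ is Stein, $\wh M$ lies over any Stein neighborhood of $\ol M$.
Thus $p(\wh M)\Subset M'$ in all cases. Minimality has two standard consequences.
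\begin{itemize}
\item[(H1)] Every holomorphic section of $L^k$ over $M$ extends to $\wh M$.
\item[(H2)] A family of $\phi$-psh functions on $\wh M$ which is locally uniformly
bounded above on $M$ is locally uniformly bounded above on $\wh M$.
\end{itemize}
Indeed, the domain of existence of a section satisfies the continuity principle by
Hartogs' theorem. The set where the family is locally bounded above satisfies it by the
maximum principle.

By definition, $x\in X_e$ if for a small ball $B$ around $x$ the inclusion
$M\cap B\to\wh M$ extends to a section of $p$ over $B$. We then identify $B$ with its
image, which is a component of $p^{-1}(B)$. If instead $X\cap B\subset\Sigma$, then $M\cap B$
is closed in $p^{-1}(B)$, so it is itself a component. If $\cL_x$ has a negative eigenvalue,
then $x$ lies in the hull of a Hartogs figure contained in $M$, so $x\in X_e$.
Hence $\cL_x\geq0$ and $\tau_0(x)=\infty$ on $\Sigma$.

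We use the $L^2$ estimate of H\"ormander and Demailly~\cite{Hor65,De82} in the following form.

\begin{theorem}\label{t:L2}
Let $Y$ be a locally Stein domain over $M'$ with $p(Y)\Subset M'$. There is a constant $C_0$ with
the following property. Let $W$ be a locally bounded function and $\theta$ a
continuous positive $(1,1)$-form on $Y$ such that
$i\pr\ddbar(2k\phi+W)\geq\theta+C_0\omega$. Then for every $\ddbar$-closed $L^k$-valued
$(0,1)$-form $\alpha$ there is a solution of $\ddbar f=\alpha$ with
\[\int_Y|f|^2e^{-W}dv\leq\int_Y|\alpha|^2_\theta\,e^{-W}dv,\]
provided the right side is finite.
\end{theorem}

The constant $C_0$ accounts for the curvature of the canonical bundle. If $M'$ is Stein, so is $Y$.
If $M'$ is projective, one solves the equation on the Stein manifold obtained by removing from $Y$ the
preimage of an ample divisor. The equation extends across that hypersurface because
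$f$ is locally square integrable.

\subsection{The model spaces}

The following description is taken from~\cite{Be05,Be10}. Let $\cA$ be the Hilbert space of
holomorphic functions on $D=\{\rho_0<0\}$ with $\norm F^2=\int_D|F|^2e^{-R(z)}dm<\infty$.
By the Paley--Wiener and Plancherel theorems in the variable $w$, its elements are the functions
\begin{equation}\label{e:PW}
\begin{split}
F(z,w)&=\int_0^\infty e^{tw}f_t(z)\,dt,\qquad f_t\text{ entire},\\
\norm F^2&=\pi\int_0^\infty\!\!\int_{\C^{n-1}}|f_t|^2e^{-Q_t(z)}\,dm(z)\,\frac{dt}t<\infty.
\end{split}
\end{equation}
For $0<\tau\leq\tau_0$ let $\cA(\tau)$ be the closed subspace where $f_t=0$ for $t>\tau$.
The Fock space with weight $e^{-Q_t}$ has kernel $\pi^{1-n}\det Q_t\,e^{Q_t(z,z')}$. Hence
\eqref{e:model} is the reproducing kernel of $\cA(\tau)$. Polynomials are dense in each Fock space,
so the functions
\[z^\beta\int e^{tw}g(t)\,dt,\qquad \beta\in\N_0^{n-1},\quad g\in\cC^\infty_c((0,\tau)),\]
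span a dense subspace $\cA_c(\tau)$ of $\cA(\tau)$.

Let $F\in\cA_c(\tau)$ have its frequencies in $[a,b]\subset(0,\tau)$. We integrate by parts in $t$
and use the identity $2t\re w-R(z)=2t\rho_0-Q_t(z)$. This gives, for every $N$,
\begin{equation}\label{e:decay}
|F|^2e^{-R(z)}\leq C_N(1+|w|)^{-N}e^{-c|z|^2}e^{2\max(a\rho_0,\,b\rho_0)}\quad\text{on }\C^n.
\end{equation}

\section{The extremal function near the boundary}\label{sec3}

\begin{lemma}\label{l:growth}
Let $B$ be a coordinate ball centered at $x\in X$ and let $C_1>0$. There are a constant $C$ and a
neighborhood $B'$ of $x$ with the following property. If $\eta\geq0$ is small, and $v$ is
$\phi$-psh on $B$ with $v\leq C_1$ on $B$ and $v\leq0$ on $B\cap\{\rho<-\eta\}$, then
$v\leq C(\rho+\eta)_+$ on $B'$.
\end{lemma}

\begin{proof}
The Euclidean Laplacian of $v$ is at least $-A$, where $A$ depends only on $\phi$.
Let $y$ be close to $x$ with $\rho(y)\geq-\eta$. There is a ball
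$B(a,r)\subset\{\rho<-\eta\}$, of radius independent of $y$ and $\eta$, such that $B(a,2r)\Subset B$
and $|y-a|\leq r+C(\rho(y)+\eta)<2r$. For $r'<r$, the maximum principle on the shell
$r'<|\zeta-a|<2r$ bounds $v$ by the radial function with Laplacian $-A$
which equals $0$ on the inner sphere and $C_1$ on the outer one. Letting $r'\to r$ we
get $v(y)\leq C(|y-a|-r)$.
\end{proof}

By (H2), the supremum \eqref{e:u} is locally bounded above. Its upper semicontinuous regularization is again
a competitor, so $u$ is $\phi$-psh. Since $L$ is positive and $p(\wh M)\Subset M'$, the functions $0$ and
$\varepsilon_0\rho$ are competitors for small $\varepsilon_0>0$. Together with Lemma~\ref{l:growth}, this gives
\begin{equation}\label{e:ubounds}
u\geq\varepsilon_0\rho_+\ \text{ on }\wh M,\qquad u\leq C\rho_+\ \text{ near each point of }X_e.
\end{equation}

\begin{proposition}\label{p:blowup}
Let $v$ be $\phi$-psh on an open set $U\subset M'$, with $0\leq v\leq C\rho_+$. There is a
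locally bounded function $\tau_v\geq0$ on $X\cap U$ such that, at almost every $x\in X\cap U$,
\begin{equation}\label{e:blowup}
kv^{(k)}\to\tau_v(x)(\rho_0)_+\quad\text{in }L^1_{\rm loc}(\C^n).
\end{equation}
At any such point we have $\tau_v(x)\leq\tau_0(x)$ and
\begin{equation}\label{e:line}
v(0,w)\leq\tau_v(x)(\re w)_++o(|w|),\qquad w\to0.
\end{equation}
\end{proposition}

We call $\tau_v$ the outer normal derivative of $v$. Thus $\tau=\tau_u$ on $X_e$,
and $\tau\geq\varepsilon_0$ by \eqref{e:ubounds}.

\begin{proof}
The statement is local. Let $\Delta$ be the trace of $i\pr\ddbar$ with respect to $\omega$,
normalized to be the usual Laplacian for the Euclidean metric. For a large constant $A$,
$\nu:=(\Delta v+A)\,dv$ is a positive measure. Testing it against a cut-off function and using
$0\leq v\leq C\rho_+$, we get $\nu(B(x,r))\leq Cr^{2n-1}$ for $x\in X$. Hence
\[\nu=\tau_v\,dv_X+\nu',\]
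where $\tau_v$ is locally bounded, $\nu'\geq0$ and $\nu'(X)=0$.

Consider the boxes $P(x,r)=\{|z|<r,\ |w|<r^2\}$ in adapted coordinates at $x$. Their traces on $X$
are comparable to the balls of radius $r^2$ for the quasi-distance
$|x-y|^2+|\langle\pr\rho(x),y-x\rangle|$, and have measure comparable to $r^{2n}$. The
weak type maximal inequality and Lebesgue's differentiation theorem hold for these balls on every
smooth hypersurface, whatever its Levi form~\cite[Chapter II]{St72}. We claim that for almost every $x$,
\begin{equation}\label{e:leb}
\int_{X\cap P(x,r)}|\tau_v-\tau_v(x)|\,dv_X=o(r^{2n}),\qquad \nu'(P(x,r))=o(r^{2n}).
\end{equation}
The first relation is Lebesgue's theorem. For the second, restrict $\nu'$ to $\{|\rho|<\eta\}$
and push it to $X$ by the normal projection. The projection of $P(x,r)$ lies in $P(x,Cr)$.
By the maximal inequality, the set where $\limsup_{r\to0}r^{-2n}\nu'(P(x,r))>\gamma$ has outer measure at
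most $C\gamma^{-1}\nu'(\{|\rho|<\eta\})$. This tends to $0$ with $\eta$, which proves the claim.

Fix $x$ satisfying \eqref{e:leb}. The functions $k(v+\phi)^{(k)}$ are plurisubharmonic and locally uniformly
bounded. Hence $kv^{(k)}$ is relatively compact in $L^1_{\rm loc}$. Let $V$ be a limit point.
In the scaled coordinates the coefficients of the operator $k^{-2}\Delta$ converge in $\cC^\infty_{\rm loc}$ to
those of $\Delta_w=4\pr_w\pr_{\ol w}$. Therefore $\Delta_wV$ is the limit of the measures $k^n(\nu-A\,dv)$, written in
the scaled coordinates. By \eqref{e:leb} this limit is $\tau_v(x)\,dm(z)\,d\im w$ on $\{\rho_0=0\}$, that is,
$\tau_v(x)\Delta_w(\rho_0)_+$. So $V-\tau_v(x)(\rho_0)_+$ is harmonic on almost every $w$-line.
It vanishes on the half-plane $\rho_0<0$ of that line, hence on the whole line. This proves \eqref{e:blowup}.

The limit $R(z)+2\tau_v(x)(\rho_0)_+$ of $2k(\phi+v)^{(k)}$ is plurisubharmonic. Looking at the set $\{\rho_0>0\}$
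we find $Q_{\tau_v(x)}\geq0$. Since $R>0$, this gives $\tau_v(x)\leq\tau_0(x)$. Finally, the limit in
\eqref{e:blowup} is continuous, so Hartogs' lemma gives $kv^{(k)}\leq\tau_v(x)(\rho_0)_++o(1)$ uniformly
on compact sets. Taking $z=0$ and $k=\lfloor1/|w|\rfloor$ we obtain \eqref{e:line}.
\end{proof}

\section{Bergman kernel asymptotics}\label{sec4}

\subsection{The upper bound}

Elements of $H^0_{(2)}(M,L^k)$ may be unbounded near $\Sigma$, so they do not directly give
competitors in \eqref{e:u}. We compare them with $u$ at a fixed scale, and then pass to the
scale $1/k$ by the maximum principle.

\begin{proposition}\label{p:upper}
Let $f_k\in H^0_{(2)}(M,L^k)$ with $\norm{f_k}\leq1$, and let $F_k$ be their rescalings at $x\in X$.

(i) The $F_k$ form a normal family on $D$, and every limit $F$ lies in the unit ball of $\cA$.

(ii) If $x\in X_e$, then $|f_k|\leq Ck^{(n+1)/2}e^{Ck\rho_+}$ on a neighborhood of $x$. The constant and
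the neighborhood do not depend on the $f_k$. In particular, the family $F_k$ is normal on $\C^n$.

(iii) If $x\in X_e$ and $u(0,w)\leq\tau(\re w)_++o(|w|)$ for some finite $\tau\in(0,\tau_0(x)]$,
then every limit $F$ lies in $\cA(\tau)$.
\end{proposition}

\begin{proof}
Part (i) follows from \eqref{e:scale}, the submean inequality and Fatou's lemma.

(ii) By (H1) and Lemma~\ref{l:submean}, for a suitable $C_1$ the functions
\[v_k:=\frac1k\log\frac{|f_k|}{C_1k^{(n+1)/2}}\]
are $\phi$-psh on $\wh M$ and satisfy $v_k\leq0$ on $M\cap\{\rho\leq-1/k\}$. The family of all such
functions is locally uniformly bounded above on $M$, hence on $\wh M$ by (H2).
Lemma~\ref{l:growth} gives $v_k\leq C(\rho+1/k)_+$ near $x$, which is (ii).

(iii) The regularization of $\limsup v_k$ is either $-\infty$ or a competitor in \eqref{e:u}.
Hence $\limsup v_k\leq u$. Fix $z_0\in\C^{n-1}$ and $\eta>0$, and put $h_k(w):=v_k(z_0/\sqrt k,w)$.
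For all small $r$ we have $u(0,w)<\tau(\re w)_++\eta r$ when $|w|\leq2r$. By upper semicontinuity
the same bound holds for $u(z,w)$ with $z$ small. Hartogs' lemma then gives, for large $k$,
\begin{equation}\label{e:hk}
h_k(w)\leq\tau(\re w)_++2\eta r,\qquad |w|\leq2r.
\end{equation}

We have $\rho(z_0/\sqrt k,w)\leq\re w+C|w|^2+C|z_0|^2/k$. So there are $r_0>0$ and $C_2=C_2(z_0)$ such that,
for large $k$, $h_k\leq0$ on the disc $|w+C_2/k+r_0|\leq r_0$. In the coordinate
\[\xi=r_0\log\Big(1+\frac{w+C_2/k}{r_0}\Big)\]
this disc is given by $\re\xi\leq0$, and $w=\xi-C_2/k+O(|\xi|^2)$.
For a constant $A$ depending only on $\phi$, the function
\[h_k-\tau\re\xi+A(\re\xi)^2\]
is subharmonic on the half-disc $\{|\xi|<r,\ \re\xi>0\}$. It is at most $0$ on the diameter.
By \eqref{e:hk} it is at most $3\eta r$ on the arc, if $r$ was chosen small enough.
On $|\xi|<r/2$ the harmonic measure of the arc is at most $C\re\xi/r$, with an absolute constant $C$.
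Therefore $h_k\leq(\tau+3C\eta)\re\xi$ there.

We apply this at the point $w/k$, for fixed $w$ with $\re w\geq0$. Then $k\xi\to w+C_2$, and we get
\[|F(z_0,w)|\leq C(z_0,\eta)\,e^{(\tau+3C\eta)\re w},\qquad\re w\geq0.\]
By (ii), $F(z_0,\cdot)$ is entire and bounded on $\re w\leq0$. By the Paley--Wiener theorem its
frequencies are at most $\tau+3C\eta$. As $\eta$ and $z_0$ are arbitrary, $F\in\cA(\tau)$.
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{p:lower}
Let $Y\supset M$ be a locally Stein domain over $M'$ with $p(Y)\Subset M'$. Let $v\geq0$ be a $\phi$-psh function on
$Y$ which vanishes on $M$. Let $B$ be a small ball around $x\in X$, and let $U$ be the component of $p^{-1}(B)$
containing $M\cap B$. Suppose that either

(a) $U=B$ and $kv^{(k)}\to\tau(\rho_0)_+$ in $L^1_{\rm loc}$, with $0<\tau\leq\tau_0(x)$, or

(b) $U=M\cap B$ and $\tau=\tau_0(x)=\infty$.

\noindent
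Then $\liminf_{k\to\infty}K_{x,k}(\zeta,\zeta)\geq K^\tau_x(\zeta,\zeta)$ for all $\zeta\in D$.
\end{proposition}

\begin{proof}
Fix a nonzero $F\in\cA_c(\tau)$, with frequencies in $[a,b]\subset(0,\tau)$. Choose $\delta,\varepsilon\in(0,1)$ so small that
\[\varepsilon\leq a,\qquad b+\varepsilon\leq(1-\delta)\tau,\qquad
i\pr\ddbar(\phi+\varepsilon\rho)\geq c\omega\ \text{ on }Y.\]
We use the weight
\[W_k:=2k(1-\delta)v+\delta\log\big(1+e^{2k\varepsilon\rho}\big).\]
It satisfies $W_k\geq2k(1-\delta)v$ on $Y$ and $W_k\leq\log2$ on $M$. Moreover,
\[2k\phi+W_k=2k(1-\delta)(\phi+v)+\delta\log\big(e^{2k\phi}+e^{2k(\phi+\varepsilon\rho)}\big).\]
The first term on the right is plurisubharmonic. Differentiating the second, we find that for large $k$
the hypothesis of Theorem~\ref{t:L2} holds with
\[\theta_k=c\big(k\omega+k^2e^{-2k\varepsilon|\rho|}\,i\pr\rho\wedge\ddbar\rho\big).\]
In the scaled coordinates, $\theta_k$ converges locally uniformly to
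\[\theta_\infty=c\Big(\frac i2\sum_{j=1}^{n-1}dz_j\wedge d\ol z_j+e^{-2\varepsilon|\rho_0|}\,i\pr\rho_0\wedge\ddbar\rho_0\Big).\]
Since $\pr\rho_0=\frac12dw+O(|z|)\,dz$, this form is at least $c\,e^{-2\varepsilon|\rho_0|}(1+|z|^2)^{-1}$
times the Euclidean form of $\C^n$.

For $r\geq1$ let $\chi_r\in\cC^\infty_c(\C^n)$ satisfy $0\leq\chi_r\leq1$, $|d\chi_r|\leq1$ and $\chi_r=1$ on $|\zeta|\leq r$.
Let $\sigma_k$ be the section over $U$ whose rescaling is $\chi_rF$, extended by zero to $Y$. It is smooth
for large $k$, because $U$ is a component of $p^{-1}(B)$. Theorem~\ref{t:L2} gives $g_k$ with $\ddbar g_k=\ddbar\sigma_k$ and
\[\int_M|g_k|^2dv\leq2\int_U|\ddbar\sigma_k|^2_{\theta_k}e^{-2k(1-\delta)v}dv.\]
After scaling, the last integral is taken over a fixed compact set. Since $v\geq0$, we may pass to the limit
by bounded convergence. In case (a) we obtain
\[\limsup_{k\to\infty}\int_M|g_k|^2dv\leq E(r):=
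C\int_{|\zeta|\geq r}|F|^2e^{-R(z)}(1+|z|^2)\,e^{2\varepsilon|\rho_0|-2(1-\delta)\tau(\rho_0)_+}dm.\]
In case (b) the same holds with the integral restricted to $D$ and the term containing $\tau$ omitted.
By \eqref{e:decay} and the choice of $\varepsilon$ and $\delta$, the integrand is at most
$C_N(1+|w|)^{-N}(1+|z|^2)e^{-c|z|^2}$. Hence $E(r)\to0$ as $r\to\infty$.

The section $\sigma_k-g_k$ is holomorphic, and the upper limit of its norm over $M$ is at most $\norm F+E(r)^{1/2}$.
Fix $\zeta\in D$ and take $r>|\zeta|+1$. The rescaling of $g_k$ is holomorphic on a fixed ball around
$\zeta$ inside $D$. So the upper limit of its modulus at $\zeta$ is at most $C_\zeta E(r)^{1/2}$.
Letting $k\to\infty$ and then $r\to\infty$ in \eqref{e:extremal}, we get
\[\liminf_{k\to\infty}K_{x,k}(\zeta,\zeta)\geq|F(\zeta)|^2/\norm F^2.\]
The supremum of the right side over $\cA_c(\tau)$ is $K^\tau_x(\zeta,\zeta)$.
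\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $x\in X_e$ be a point where Proposition~\ref{p:blowup} holds for $u$. By \eqref{e:line},
\eqref{e:extremal} and Proposition~\ref{p:upper},
\[\limsup_{k\to\infty}K_{x,k}(\zeta,\zeta)\leq K_x^{\tau(x)}(\zeta,\zeta),\qquad\zeta\in D.\]
At every $x\in\Sigma$ the same inequality follows from Proposition~\ref{p:upper}\,(i), since
$\cA(\infty)=\cA$. The matching lower bound is Proposition~\ref{p:lower} with $Y=\wh M$ and $v=u$.
We use case (a) on $X_e$ and case (b) in the interior of $\Sigma$.

Thus $K_{x,k}\to K_x^{\tau(x)}$ on the diagonal of $D\times D$. By Proposition~\ref{p:upper} and
the Cauchy--Schwarz inequality, the kernels form a normal family of holomorphic functions of $(\zeta,\ol{\zeta'})$
on $D\times D$, and on $\C^n\times\C^n$ if $x\in X_e$. Such a function is determined by its values on an
open piece of the diagonal. The theorem follows.
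\end{proof}

\subsection{The remaining boundary points}

Near a point on the boundary of $\Sigma$ we have no control over the shape of $\wh M$. We work instead on the
hull of a slightly larger domain. Its distance function supplies weights of arbitrarily large slope.

Let $\rho$ be any defining function of $M$. For small $|c|$, let $X_c$, $\Sigma_c$ and $\wh M_c$ be the objects
attached to $M_c=\{\rho<c\}$. Fix concentric coordinate balls $B_0\Subset B_1'\Subset B_1$ around a point of $X$,
with $B_1'$ small. For $y\in B_0$ and small $s>0$, let $b_s(y)$ be the point of $X_{\rho(y)+s}$ nearest to $y$
in the Euclidean metric of $B_1$. The maps $b_s$ tend to the identity in $\cC^1$ as $s\to0$.

\begin{lemma}\label{l:slope}
Let $t>0$, and let $s>0$ be small enough depending on $t$. There is a continuous $\phi$-psh function $v\geq0$ on
$\wh M_{c+s}$, vanishing on $M_c$, with the following property. If $y\in X_c\cap B_0$ and
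$b_s(y)\in\Sigma_{c+s}$, then
\begin{equation}\label{e:touch}
v(\zeta)\geq t(\rho(\zeta)-c)-O(|\zeta-y|^2),\qquad\zeta\to y.
\end{equation}
\end{lemma}

\begin{proof}
Put $Y=\wh M_{c+s}$. Choose finitely many coordinate balls $B_j'\Subset B_j''\Subset B_j$, including the
given $B_1'$ and $B_1$, such that the $B_j'$ cover $p(Y)$ for all small $c$ and $s$. Let $\delta_j$ be the Euclidean
boundary distance of the Riemann domain $p^{-1}(B_j)$. By Oka's theorem $-\log\delta_j$ is plurisubharmonic.
Over $B_i''\cap B_j''$ we have $|\log\delta_i-\log\delta_j|\leq A$, with $A>0$ independent of $c$ and $s$.

Take smooth functions $\chi_j$ with the following properties: $\chi_1\leq0$, with equality on $B_1'$; for $j>1$, $\chi_j\leq-2A$, with equality on
$B_j'$; and $\chi_j=-4A$ near $\pr B_j''$ for all $j$. Put
\[\Phi:=\max_j\,(-\log\delta_j+\chi_j),\]
where the $j$-th term is used only over $B_j''$. Near $\pr B_j''$ that term is not the largest. Hence $\Phi$ is continuous on
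$Y$ and $i\pr\ddbar\Phi\geq-C\omega$. Moreover, $\Phi=-\log\delta_1$ over $B_1'$, and
$\Phi\leq-\log(c+s-\rho)+C_1$ on $M_{c+s}$. These constants do not depend on $c$ or $s$.

On $B_1'$, the signed Euclidean distance to $X_{c+s}$ has the form $d=(c+s-\rho)g$, where $\log g$ is bounded in $\cC^2$
uniformly in $c$ and $s$. On $M_{c+s}\cap B_1'$ we have $\delta_1\geq d$. Take $\chi\in\cC^\infty_c(B_1')$ with $0\leq\chi\leq1$ and
$\chi=1$ on $B_0$, and put $h=\chi\log g-(1-\chi)C_1$. Then $\Phi+h\leq-\log(c+s-\rho)$ on $M_{c+s}$.
It follows that
\[v:=ts\,(\Phi+h+\log s)_+\]
vanishes on $M_c$. It is $\phi$-psh when $ts$ is small.

Suppose that $b=b_s(y)\in\Sigma_{c+s}$. For $\zeta$ near $y$ the segment $[\zeta,b)$ lies in $M_{c+s}$.
Hence $\delta_1(\zeta)\leq|\zeta-b|$, for otherwise $b$ would be interior to $Y$. The smooth functions
$|\zeta-b|\geq d(\zeta)$ agree at $y$, so they differ by $O(|\zeta-y|^2)$. Therefore
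\[v\geq-ts\log\Big(1-\frac{\rho-c}s\Big)-O(|\zeta-y|^2),\]
which implies \eqref{e:touch}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ae}]
Finitely many balls $B_0$ cover a neighborhood of $X$, so we may work in one of them. Suppose that a level $c$ has the following property:
\begin{equation}\label{e:good}
\begin{split}
&\text{there is a sequence $s_j\to0$ such that almost every $y\in\Sigma_c\cap B_0$}\\
&\text{satisfies $b_{s_j}(y)\in\Sigma_{c+s_j}$ for all large $j$.}
\end{split}
\end{equation}
For $t\in\N$ and large $j$, let $v_{t,j}$ be the function of Lemma~\ref{l:slope} with $s=s_j$. It is defined
near $X_c$, because $\ol{M_c}\subset M_{c+s_j}$. By Lemma~\ref{l:growth} we can apply Proposition~\ref{p:blowup} to these
countably many functions and the domain $M_c$. At almost every $y\in\Sigma_c\cap B_0$ all their blow-ups exist.
Rescaling \eqref{e:touch} shows that the normal derivative of $v_{t,j}$ at $y$ is at least $t|d\rho(y)|$ for large $j$.
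We apply Proposition~\ref{p:lower}\,(a) to $M_c$ with $Y=\wh M_{c+s_j}$, and let $t\to\infty$. This gives
$\liminf K_{y,k}\geq K_y^\infty$ on the diagonal. As in the proof of Theorem~\ref{t:main}, \eqref{e:main} holds
at $y$. Together with Theorem~\ref{t:main}, this proves \eqref{e:main} almost everywhere on $X_c\cap B_0$.
It remains to verify \eqref{e:good}.

(a) Let $S=\bigcup_c\Sigma_c$. For $c'\geq c$ there is a map $\wh M_c\to\wh M_{c'}$. So if a point $y$ near $X$ is not in $S$, then neither
is any nearby point $y'$ with $\rho(y')\geq\rho(y)$. In coordinates that include $\rho$, the complement of $S$ is therefore
a union of closed cubes. By Vitali's covering theorem, $S$ is measurable. Since $b_s\to{\rm id}$ in $\cC^1$, we have
$1_S\circ b_s\to1_S$ in $L^1(B_0)$. The convergence holds almost everywhere along some sequence $s_j\to0$.
Fubini's theorem gives \eqref{e:good} for almost every $c$.

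(b) Let $\Gamma_s$ be the flow of the real vector field, and choose $\rho$ so that $\Gamma_s(M)=M_s$.
For small $|s|$, $\Gamma_s$ is an injective holomorphic map near a compact set over which all the hulls $\wh M_c$ lie.
It thus identifies $\wh M$ with $\wh M_s$, and $\Gamma_s(\Sigma)=\Sigma_s$. The maps $\Gamma_{-s}\circ b_s:X\cap B_0\to X$ tend to the
identity in $\cC^1$. The argument of (a), applied to $1_\Sigma$ on $X$, gives \eqref{e:good} for $c=0$.
\end{proof}

\section{Proof of Theorem~\ref{t:gap} on the spectral gap}\label{sec5}

In this section $M'$ is an arbitrary complex manifold. Let $x\in X$ be a point where $\cL_x$ has a negative eigenvalue, so that
$\tau_0=\tau_0(x)<\infty$. Choose adapted coordinates in which $\pr/\pr z_1$ is a null vector of $Q_{\tau_0}$, and put
\begin{equation}\label{e:kappa}
\ell:=\rho_{z_1\ol z_1}(x)<0,\qquad\Psi:=\phi+\tau_0\rho,\qquad
\kappa:=4\ell\,\Psi_{z_1\ol w}(x)-\Psi_{z_1z_1\ol z_1}(x).
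\end{equation}
We first show that the threshold is smaller than $\tau_0$ when $\kappa\neq0$.

\begin{lemma}\label{l:disc}
If $\kappa\neq0$, there is $t\in(0,\tau_0)$ with the following property. Every $\phi$-psh function $v$ on a
given neighborhood of $x$, with $v\leq0$ on $\ol M$, satisfies $v\leq t\rho_+$ near $x$.
This conclusion persists under $\cC^2$-small changes of $\phi$.
\end{lemma}

\begin{proof}
We use Bishop's discs, see~\cite[Chapter VI]{BER}. For $q\in X$ near $x$ and small $\eta\in\C$ there is a small
analytic disc $A_{q,\eta}(\xi)$, $|\xi|\leq1$, with boundary in $X$, such that $A_{q,\eta}(1)=q$ and its $z$-component is
$z(q)+(\eta(\xi-1),0,\dots,0)$. It is of class $\cC^m$ in all variables, for any given $m$.
On the unit circle $|\xi-1|^2=2\re(1-\xi)$. By \eqref{e:adapted}, the disc $A=A_{x,\eta}$ therefore satisfies
\[w\circ A=2\ell|\eta|^2(\xi-1)+O(|\eta|^3),\qquad
\rho\circ A=\ell|\eta|^2(|\xi|^2-1)+O(|\eta|^3)\]
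in $\cC^2$. Since $\Psi_{z_1\ol z_1}(x)=0$, the chain rule gives
\[\Delta(\Psi\circ A)=8|\eta|^2\re\Big(\eta\big(\Psi_{z_1z_1\ol z_1}(x)(\xi-1)+2\ell\,\Psi_{z_1\ol w}(x)\big)\Big)+O(|\eta|^4).\]
Let $P(\xi)=(1-|\xi|^2)/|1-\xi|^2$. Over the unit disc, $\int P\,dm=\pi$ and $\int\xi P\,dm=\pi/2$. Hence
\[\int P\,\Delta(\Psi\circ A)\,dm=4\pi|\eta|^2\re(\kappa\eta)+O(|\eta|^4).\]
Fix a small $\eta$ for which this number is negative. Put $G=(\phi+t\rho)\circ A_{q,\eta}$. By continuity,
\begin{equation}\label{e:negative}
\int P\,\Delta G\,dm\leq-c<0
\end{equation}
for some $t<\tau_0$ and all $q$ near $x$. These inequalities are stable under $\cC^2$-small changes of $\phi$.

Let $H$ be the harmonic function with the same boundary values as $G$. On the circle, $(\phi+v)\circ A_{q,\eta}\leq G$.
By the maximum principle,
\[(v-t\rho)\circ A_{q,\eta}\leq H-G.\]
By Green's formula, the inward derivative of $H-G$ at $\xi=1$ is $(2\pi)^{-1}\int P\,\Delta G\,dm$.
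So \eqref{e:negative} gives $v\leq t\rho$ on the arcs $A_{q,\eta}((1-\varepsilon,1))$, with $\varepsilon>0$ independent of $q$.
These arcs leave $\ol M$ transversally at $q$. As $q$ varies they fill the outer side of a neighborhood of $x$.
\end{proof}

The next lemma uses peak sections as quasimodes, in the spirit of~\cite{Be11}.

\begin{lemma}\label{l:small}
If the conclusion of Lemma~\ref{l:disc} holds at $x$ on a sufficiently small neighborhood, depending only on $M$,
then there are exponentially small spectral values.
\end{lemma}

\begin{proof}
Choose a smooth domain $M_1\subset M$ which is relatively compact in a coordinate ball and coincides with $M$ near $x$.
The ball satisfies Assumption~\ref{a:main}, and $\wh M_1$ contains a neighborhood of $x$. This is the neighborhood meant in the statement.
By hypothesis, the extremal function of $M_1$ is at most $t\rho_+$ near $x$.
We restrict sections to $M_1$ and apply Proposition~\ref{p:upper}\,(iii). It follows that every limit of the rescalings of a bounded
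sequence in $H^0_{(2)}(M,L^k)$ lies in $\cA(t)$.

Take $0\neq g\in\cC^\infty_c((t,\tau_0))$ and put $F(w)=\int e^{\sigma w}g(\sigma)\,d\sigma$. By \eqref{e:PW}, $F$ is a nonzero element of $\cA$
orthogonal to $\cA(t)$. For $\sigma\in\supp g$, \eqref{e:adapted} gives
\[\begin{split}
\sigma\re w-\phi&=\sigma\rho-\tfrac12Q_\sigma(z)+O(|z||w|+|w|^2+|z|^3),\\
\re w^2&=2(\re w)^2-|w|^2\leq4\rho^2-|w|^2+O(|\zeta|^4).
\end{split}\]
Hence, for a large constant $C_1$ and a small ball $B$ around $x$,
\begin{equation}\label{e:peak}
\re(\sigma w+C_1w^2)-\phi\leq-c|\zeta|^2\quad\text{on }M\cap B.
\end{equation}
Let $\chi\in\cC^\infty_c(B)$ equal $1$ near $x$, and put
\[f_k:=k^{(n+1)/2}\chi\,e^{kC_1w^2}F(kw)\,s^k.\]
By \eqref{e:peak}, $\norm{\ddbar f_k}\leq e^{-ck}$ for large $k$. By \eqref{e:peak} and integration by parts in $\sigma$,
the rescaling of $f_k$, multiplied by $e^{-k\phi^{(k)}}$, is bounded on the scaled domain by $C_N(1+|w|)^{-N}e^{-c|z|^2}$.
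So the rescalings of $f_k$ converge to $F$ in the weighted $L^2$ sense, and $\norm{f_k}\to\norm F$.
The rescalings of $\Pi_kf_k$ are bounded in $L^2$, and their weak limits lie in $\cA(t)$. Therefore
\[\norm{\Pi_kf_k}^2=(\,f_k\,|\,\Pi_kf_k\,)\to0.\]
Testing the definition of $\lambda_k$ on $f_k-\Pi_kf_k$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gap}]
(b) Choose $x$ where the Levi form has a negative eigenvalue. Add to $\phi$ a small multiple of a compactly
supported function equal to $|z_1|^2\re z_1$ near $x$. This preserves the $2$-jet of $\phi$ at $x$ and changes $\kappa$.
So the metrics with $\kappa\neq0$ are dense. By Lemmas~\ref{l:disc} and~\ref{l:small}, each of them has a neighborhood
on which there are exponentially small spectral values.

(a) If $M$ is pseudoconvex, we apply Theorem~\ref{t:L2} with $Y=M$, $W=0$ and $\theta=ck\omega$, and get $\lambda_k\geq ck$.

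Suppose that $M$ is not pseudoconvex. As $n=2$, the Levi form is a smooth function $\ell$ on $X$, and
$N:=\{\ell<0\}$ is not empty. By Lemmas~\ref{l:disc} and~\ref{l:small} it suffices to find a point of $N$ with $\kappa\neq0$.
Assume that there is none. Adapted coordinates and frames can be chosen with uniform bounds along $X$, and
$\tau_0\ell=-\phi_{z\ol z}$ at the center. Thus $\kappa=0$ implies $|\rho_{zz\ol z}(x)|\leq C|\ell(x)|$ for all $x\in N$.

Up to a positive smooth factor, $\ell$ equals
\[\rho_{z\ol z}|\rho_w|^2-2\re(\rho_{z\ol w}\rho_w\rho_{\ol z})+\rho_{w\ol w}|\rho_z|^2.\]
Since $\rho_z(x)=\rho_{zz}(x)=0$, the $z$-derivative of this expression at $x$ is $\frac14\rho_{zz\ol z}(x)+O(|\ell(x)|)$.
So on $N$ the derivatives of $\ell$ in unit complex tangent directions are bounded by $C|\ell|$. By Gronwall's inequality,
$N$ is invariant under the flows of real vector fields lying in the complex tangent bundle. Hence so is its
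boundary $\pr N$ in $X$.

Let $\psi$ be a smooth strictly plurisubharmonic function on $M'$. At a maximum point of $\psi$ on $\ol M$ we have
$\ell>0$, so $N\neq X$. As $X$ is connected, the compact set $\pr N$ is not empty. Let $q$ be a maximum point of $\psi$ on
$\pr N$, and let $Z=\sum Z^j\pr/\pr\zeta_j$ be a local frame of $T^{1,0}X$. By invariance,
\[Z\psi(q)=0,\qquad\re(\ol ZZ\psi)(q)\leq0.\]
Put $Z'=\sum(\ol ZZ^j)\,\pr/\pr\zeta_j$. Applying $\ol Z$ to $Z\rho=0$ and using $\ell(q)=0$, we get $Z'\rho(q)=0$.
Thus $Z'(q)$ is a multiple of $Z(q)$, and $Z'\psi(q)=0$. Then
\[\ol ZZ\psi(q)=\pr\ddbar\psi(Z,\ol Z)(q)+Z'\psi(q)>0,\]
a contradiction.
\end{proof}

\section{Application to pseudoconcave domains and an example}\label{sec6}

\begin{proof}[Proof of Corollary~\ref{c:dim}]
Here $X_e=X$. By Lemma~\ref{l:submean} and Proposition~\ref{p:upper}\,(ii),
\begin{equation}\label{e:dom}
\Pi_k(y,y)\leq Ck^n+Ck^{n+1}(1+k|\rho(y)|)^{-2},\qquad y\in M.
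\end{equation}
In particular $\dim H^0_{(2)}(M,L^k)=\int_M\Pi_k(y,y)\,dv$ is finite. We split this integral at distance $k^{-1/2}$ from $X$.

At each interior point, $k^{-n}\Pi_k(y,y)\to\pi^{-n}\det R^L_y$. The upper bound is the local Morse inequality
of~\cite{Be04}. The lower bound holds because $\Pi_k(y,y)$ dominates the Bergman kernel of $M'$, which has this
limit~\cite{Ti90,MM07}. On the inner part $k^{-n}\Pi_k(y,y)$ is bounded by \eqref{e:dom}. Dominated convergence
gives the first term of \eqref{e:dim}.

On the outer part, write $y$ as the point at distance $r/k$ from $x\in X$ along the inner normal, with $0<r<\sqrt k$.
Then $dv=k^{-1}(1+o(1))\,dr\,dv_X$, and $k^{-n-1}\Pi_k(y,y)\leq C(1+r)^{-2}$ by \eqref{e:dom}. By Theorem~\ref{t:main},
\[k^{-n-1}\Pi_k(y,y)\to\frac1{\pi^n}\int_0^{\tau(x)}t\,\det Q_{x,t}\,e^{-2tr}dt\]
for almost every $x$. Integrating in $r$ and $x$ gives the second term.

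For the dense open set of metrics found in the proof of Theorem~\ref{t:gap}\,(b), Lemma~\ref{l:disc} gives $u\leq t\rho_+$ near a point $x$,
with $t<\tau_0(x)$. Hence $\tau\leq t<\tau_0$ almost everywhere near $x$. This proves the last assertion.
\end{proof}

We close with an example in which everything is explicit. Let $M=\{a<|\zeta|<b\}\subset\C^n$, and let $L$ be
trivial with $\phi=|\zeta|^2/2$. Then $\wh M$ is the ball of radius $b$, $X_e$ is the inner sphere and $\Sigma$ is the outer sphere.
The maximum principle gives $u=\frac12(a^2-|\zeta|^2)_+$. On the inner sphere $\tau=a$ and $\det Q_{x,t}=(1-t/a)^{n-1}$, so
\eqref{e:diag} becomes
\[\lim_{k\to\infty}\frac{\Pi_k(x,x)}{k^{n+1}}=\frac{a^2}{\pi^n\,n(n+1)},\qquad|x|=a.\]
In this example $\tau=\tau_0$. By Section~\ref{sec5}, an arbitrarily small perturbation of $\phi$ destroys this equality
on an open subset of the inner sphere and produces exponentially small spectral values.

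\end{document}
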